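\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the spreading theorem for KPP fronts in heterogeneous shifting environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam and Yu identified the spreading speed of a KPP equation with distributed delay, in a habitat with any number of shifting speeds, as the free boundary of a Hamilton-Jacobi equation in the variable $s=x/t$. We give a short, self-contained proof. In one dimension, a subsolution can be approximated by $C^1$ functions that almost satisfy the inequality even at the jumps of the Hamiltonian, so comparison follows directly from the definition of a supersolution. The proof treats all decay rates of the initial data together, replaces three alternative structural conditions by one weaker condition, and needs none of the conditions at infinity previously imposed for rapidly decaying data. The original proof uses boundedness of the solution. We use only subexponential growth, and show by an example that this cannot be omitted.
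\end{abstract}

\section{Introduction}

This paper is about the rightward propagation of non-negative solutions of
\begin{equation}\label{model}
\begin{cases}
\partial_t u=\partial_{xx}u+f_1(t,x,u)+\Gamma*\big[f_2(\cdot,\cdot,u)\big] &\text{in }(0,\infty)\times\R,\\
u=\phi &\text{on }[-\tau_0,0]\times\R,
\end{cases}
\end{equation}
where $0<\tau_0<\infty$ and
$$
(\Gamma*g)(t,x)=\int_0^{\tau_0}\!\!\int_\R\Gamma(\tau,y)\,g(t-\tau,x-y)\,dy\,d\tau .
$$
The choice $f_1=(r(t,x)-u)u$, $f_2\equiv0$ gives the Fisher-KPP equation. The delayed birth term $f_2$ need not be monotone in $u$, so \eqref{model} need not preserve order. Solutions are understood to be bounded on finite time intervals and classical for $t>0$.

\begin{definition}
Let $\mu\in(0,\infty]$. A bounded function $\phi\ge0$, $\phi\not\equiv0$, satisfies (IC$_\mu$) if $-x^{-1}\log\phi(t,x)\to\mu$ as $x\to+\infty$, uniformly in $t\in[-\tau_0,0]$. Here $\log0=-\infty$, so compactly supported data satisfy (IC$_\infty$).
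\end{definition}

For the Fisher-KPP equation with constant $r>0$, compactly supported data spread at speed $2\sqrt r$ \cite{AW}. Lam and Yu \cite[Theorems 1 and 2]{LY} determined the speed for \eqref{model} in a large class of heterogeneous environments. Our purpose is to give a simpler proof of their result. All references to \cite{LY} are to its arXiv version.

\subsection{The Hamilton-Jacobi approach}

Following Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}, one locates a KPP front through the exponential rate of decay of $u$. The upper and lower limits of this rate, taken in the sense of Barles and Perthame \cite{BP}, are a subsolution and a supersolution of a first order equation. A comparison principle shows that they agree, and the population occupies the region where the common rate is zero. If the limiting coefficients depend only on $s=x/t$, the first order equation reduces to one in $s$ alone, as Liu, Liu and Lam observed \cite{LLLstack}.

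\subsection{Spreading in shifting environments}

Moving habitats were introduced in \cite{PL,BDNZ} as models of climate change; see also \cite{LBSF}. In such a habitat, a favorable region far ahead of the front can change its speed \cite{HS}. The comparison principle is then the hard step, because the Hamiltonian is discontinuous in $s$ and, when $\mu=\infty$, the rate is superlinear.

In \cite{LY} the reduced equation is lifted back to the variables $(t,x)$ and solved implicitly for the time derivative. A comparison theorem for discontinuous Hamiltonians \cite[Theorem A.1]{LLLexp} is then applied, after its hypotheses are checked in three structural cases. Superlinear rates require one of three further assumptions.

The later treatments known to us do not cover the delay term in \eqref{model}. Lam, Nadin and Yu \cite{LNY} use flux-limited solutions, which also allow favorable moving patches. Giletti, Girardin and Matano \cite{GGM} construct barriers for a piecewise constant growth rate. The survey \cite{LWY} presents a sliding argument for superlinear rates when the Hamiltonian is translation invariant.

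\subsection{Main results}

For $s>0$, $i=1,2$ and $(q,p)\in\R^2$, put
\begin{gather*}
R_i(s)=\limsup_{t\to\infty,\ x/t\to s}\partial_uf_i(t,x,0),\qquad
\underline R_i(s)=\liminf_{t\to\infty,\ x/t\to s}\partial_uf_i(t,x,0),\\
E(q,p)=\int_0^{\tau_0}\!\!\int_\R\Gamma(\tau,y)e^{q\tau+py}\,dy\,d\tau .
\end{gather*}
By construction $R_i$ is upper semicontinuous (u.s.c.) and $\underline R_i$ is lower semicontinuous (l.s.c.). Our assumptions are numbered to match (H1)--(H5) of \cite{LY}.
\begin{enumerate}
\item[(A1)] Each $f_i$ is continuous, and is locally Lipschitz in $u\ge0$ uniformly in $(t,x)$. Moreover $f_i(t,x,u)\le u\,\partial_uf_i(t,x,0)$, and $f_i(t,x,u)/u\to\partial_uf_i(t,x,0)$ as $u\to0^+$, uniformly in $(t,x)$.
\item[(A2)] $\limsup_{t\to\infty}t^{-1}\log\sup_xu(t,x)\le0$. This holds if $u$ is bounded.
\item[(A3)] $f_2\ge0$, $\Gamma\ge0$, $E(0,0)=1$, and $E$ is finite on $\R^2$. (If $f_2\equiv0$, fix any such kernel.)
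\item[(A4)] $R_i=\underline R_i$ a.e.\ for $i=1,2$, and $\underline R_1+\underline R_2>0$ everywhere in $(0,\infty)$. At each $s>0$, the sum $R_1+R_2$ is continuous from at least one side.
\item[(A5)] $\liminf_{t\to\infty}\inf_{0\le x\le\underline st}u(t,x)>0$ for some $\underline s>0$.
\end{enumerate}
The reduced equation is
\begin{equation}\label{hj}
\min\{\rho,F(s,\rho,\rho')\}=0\quad\text{in }(0,\infty),
\end{equation}
where
$$
F(s,r,p)=r-sp+p^2+R_1(s)+R_2(s)E(r-sp,p).
$$
Viscosity solutions are defined as in \cite{LY}; see Definition \ref{def:visc}.

\begin{theorem}\label{thm}
Let $u$ solve \eqref{model} with initial data satisfying {\rm(IC$_\mu$)}, $\mu\in(0,\infty]$, and assume {\rm(A1)--(A5)}.
\begin{enumerate}
\item[\rm(a)] Equation \eqref{hj} has exactly one viscosity solution $\hat\rho^\mu\in C([0,\infty))$ with
\begin{equation}\label{bc}
\hat\rho^\mu(0)=0,\qquad\lim_{s\to\infty}\hat\rho^\mu(s)/s=\mu .
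\end{equation}
It is non-decreasing, and $\hat s^\mu:=\sup\{s:\hat\rho^\mu(s)=0\}$ lies in $(0,\infty)$.
\item[\rm(b)] The solution $u$ spreads at speed $\hat s^\mu$:
\begin{equation}\label{spread}
\begin{cases}
\lim\limits_{t\to\infty}\ \sup\limits_{x\ge(\hat s^\mu+\eta)t}u(t,x)=0&\text{for }\eta>0,\\[2mm]
\liminf\limits_{t\to\infty}\ \inf\limits_{0\le x\le(\hat s^\mu-\eta)t}u(t,x)>0&\text{for }0<\eta<\hat s^\mu .
\end{cases}
\end{equation}
\end{enumerate}
\end{theorem}

Conditions (A1), (A3) and (A5) are contained in (H1), (H3) and (H5) of \cite{LY}. The following remarks account for the remaining hypotheses.

\begin{remark}[(H4) implies (A4)]
The first sentence of (A4) is part of (H4). In addition, (H4) requires one of the following:
\begin{enumerate}
\item[(i)] $R_1$ and $R_2$ are monotone in the same direction;
\item[(ii)] $R_1$ is continuous and $R_2$ is monotone;
\item[(iii)] $R_1$ and $R_1+R_2$ are locally monotone and $R_2$ is piecewise constant.
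\end{enumerate}
Here $h$ is locally monotone if at each $s_0$, for one choice of sign, $\liminf\pm(h(s_1)-h(s_2))\ge0$ as $s_1,s_2\to s_0$ with $s_1<s_2$. In all three cases $h=R_1+R_2$ is locally monotone. Take $s_2=s_0$ for the upper sign, or $s_1=s_0$ for the lower sign. This shows that $h$ is l.s.c.\ at $s_0$ from one side. Being u.s.c., it is continuous from that side.
\end{remark}

\begin{remark}[The role of (H2)]\label{rmk:H2}
Hypothesis (H2) of \cite{LY} is
\begin{equation}\label{H2}
f_1(\cdot,\cdot,L)+\Gamma*[f_2(\cdot,\cdot,L)]\le0\quad\text{for all constants }L\ge L_0 .
\end{equation}
It is used there only to assert, by the maximum principle, that $u$ is bounded. Thus (A2) is weaker than the property on which the original proof rests.

If $f_2$ is non-decreasing in $u$, in particular if $f_2\equiv0$, then \eqref{H2} does give $u\le L:=\max\{L_0,\sup\phi\}$. If $f_2$ is bounded, it gives $u\le L+t\sup f_2$, because $f_1\le0$ for $u\ge L_0$. In both cases (A2) follows. For arbitrary $f_2$, however, the maximum principle does not apply. Appendix \ref{app} gives an exponentially growing solution for which (H1)--(H5) hold as written and \eqref{spread} is false. So the theorem of \cite{LY} has to be read with a growth bound on $u$, and (A2) makes this explicit.
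\end{remark}

\begin{remark}[No condition at infinity]
For $\mu=\infty$, \cite{LY} assumes one of three further conditions (H6), (H6$'$), (H6$''$). They require, respectively, that $R_2$ be eventually non-increasing, that $\sup_{(s,\infty)}R_2-R_2(s)\le o(s^{-2})$, or that $\Gamma$ vanish for small $\tau$ and $y<0$, among other things. Theorem \ref{thm} needs none of them. For example, it covers
$$
f_1=u(1-u),\qquad f_2=\Big(2+\arctan\frac{x}{1+\tau_0+t}\Big)ue^{-u}
$$
with an everywhere positive kernel satisfying (A3), where all three fail.
\end{remark}

\section{Proof of Theorem \ref{thm}}

\subsection{Outline of the argument}

Let $w=-\log u$. For $s>0$ define
$$
\rho^*(s)=\limsup_{t\to\infty,\ x/t\to s}\frac{w(t,x)}t,\qquad
\rho_*(s)=\liminf_{t\to\infty,\ x/t\to s}\frac{w(t,x)}t,
$$
and set $\rho^*(0)=\rho_*(0)=0$. In Section \ref{sec:rates}, one test function computation gives the two viscosity inequalities for these rates and also the persistence of $u$ behind the front. In Section \ref{sec:comp} we prove comparison on a bounded interval by modifying the derivative of a subsolution on a set of small measure. Jensen's inequality extends it to the half-line, and $\rho^*=\rho_*$ follows.

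The overall scheme and the test function computation are adapted from \cite{ES,BP,LY}. From \cite{LY} we also take the passage through an almost everywhere inequality, the argument for monotonicity, and the idea of continuing a subsolution by a tangent line. Smoothing of subsolutions is classical for continuous convex Hamiltonians \cite[Section II.5]{BCD}; see \cite{CS} for a theory of measurable ones. Our smoothing uses the partition of unity argument for continuous selections \cite{Mi}, and the convex combination in Proposition \ref{prop:comp} is a device of Ishii \cite{Is}. No theorem from these works is invoked. We use only basic real analysis and the parabolic comparison principle.

Fix a common Lipschitz constant $K\ge1$ of the functions $f_i(t,x,\cdot)$ on $[0,1]$. Then $|R_i|,|\underline R_i|\le K$ and $\underline R_2\ge0$. Let $\underline F$ and $F_*$ be obtained from $F$ by replacing each $R_i$ with $\underline R_i$ and with the l.s.c.\ envelope of $R_i$, respectively. Since $E$ is positive, smooth, convex and non-decreasing in $q$, we have:
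\begin{enumerate}
\item[(P1)] $F$ is u.s.c., $\underline F$ and $F_*$ are l.s.c., and $\underline F\le F_*\le F$. For a.e.\ $s$ the three agree for all $(r,p)$.
\item[(P2)] All three are convex in $(r,p)$, and their $r$-derivatives are at least $1$.
\end{enumerate}
Write $D^+\rho(s)$, respectively $D^-\rho(s)$, for the set of slopes $\varphi'(s)$ of $C^1$ functions $\varphi$ such that $\rho-\varphi$ has a local maximum, respectively minimum, at $s>0$.

\begin{definition}\label{def:visc}
A function $\rho:[0,\infty)\to[0,\infty)$ is
\begin{itemize}
\item a \emph{supersolution} of \eqref{hj} if it is l.s.c.\ and $F(s,\rho(s),p)\ge0$ whenever $p\in D^-\rho(s)$;
\item a \emph{subsolution} if it is u.s.c.\ and $F_*(s,\rho(s),p)\le0$ whenever $\rho(s)>0$ and $p\in D^+\rho(s)$;
\item a \emph{viscosity solution} if it is both.
\end{itemize}
A \emph{weak subsolution} is defined like a subsolution, with $\underline F$ in place of $F_*$.
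\end{definition}

Every subsolution is a weak subsolution. As usual, it suffices to test with $\varphi\in C^2$. Indeed, make the extremum strict by adding a quadratic, and mollify $\varphi$. The new extremum points satisfy $s_n\to s$ and $\rho(s_n)\to\rho(s)$, and (P1) allows passage to the limit.

\subsection{The rate functions}\label{sec:rates}

\begin{lemma}\label{lem:bounds}
We have $0\le\rho_*\le\rho^*<\infty$. Both functions vanish on $[0,\underline s)$ and satisfy \eqref{bc}. Moreover, $\sup_{x\ge\overline st}u(t,x)\to0$ as $t\to\infty$ for some $\overline s<\infty$.
\end{lemma}

\begin{proof}
By (A2), $\rho_*\ge0$. By (A5), $\rho^*=0$ on $[0,\underline s)$.

Let $G$ be the heat kernel. We have $\partial_tu\ge\partial_{xx}u+f_1(t,x,u)$, and $f_1(t,x,v)\ge-Kv$ for $0\le v\le1$. Comparison therefore gives
\begin{equation}\label{heat}
u(t,x)\ge e^{-K\tau}\int_\R G(\tau,y)\min\{1,u(t-\tau,x-y)\}\,dy,\qquad0<\tau\le t .
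\end{equation}
By (A5), $\inf_{[0,1]}u(t_0,\cdot)>0$ for some $t_0$. Taking $\tau=t-t_0$, we get $u>0$ for $t>t_0$ and $\rho^*(s)\le s^2/4+K$. If $\mu<\infty$, taking $\tau=t$ and integrating over $|y|\le1$ gives $\rho^*(s)\le\mu s+K$.

Now let $0<\nu<\mu$, so that $\phi\le Ce^{-\nu x}$. We have $\partial_tu\le\partial_{xx}u+Ku+K\Gamma*u$, and the corresponding linear equation preserves order. Hence
$$
u\le Ce^{\Lambda(t+\tau_0)-\nu x},\qquad\Lambda=\nu^2+K+KE(0,\nu).
$$
This gives the last assertion for any $\overline s>\Lambda/\nu$. It also gives $\rho_*(s)\ge\nu s-\Lambda$. Since $\nu<\mu$ is arbitrary, \eqref{bc} follows.
\end{proof}

\begin{proposition}\label{prop:rates}
\begin{enumerate}
\item[\rm(i)] $\rho_*$ is a supersolution of \eqref{hj}.
\item[\rm(ii)] $\rho^*$ is a weak subsolution of \eqref{hj}.
\item[\rm(iii)] If $\rho^*$ vanishes near $s_0>0$, then $\liminf_{t\to\infty,\,x/t\to s_0}u(t,x)>0$.
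\end{enumerate}
\end{proposition}

\begin{proof}
Write $z=(t,x)$ and $\zeta=(\tau,y)$. Upper signs refer to $\rho=\rho^*$ and lower signs to $\rho=\rho_*$. Let $\varphi\in C^2$ satisfy $\pm(\rho-\varphi)\le0$ near $s_0>0$, with equality at $s_0$. Put $p=\varphi'(s_0)$ and $q=\rho(s_0)-s_0p$. Take any sequence $z_n=(t_n,x_n)$ with
\begin{equation}\label{seq}
t_n\to\infty,\qquad x_n/t_n\to s_0,\qquad w(z_n)/t_n\to\rho(s_0).
\end{equation}
For a small fixed $\epsilon>0$, set
$$
\Phi(z)=t\varphi(x/t),\qquad\Phi_n(z)=\Phi(z)\pm\frac{|z-z_n|^2}{t_n},\qquad B_n=\{|z-z_n|\le\epsilon t_n\}.
$$
By the definition of $\rho$ and compactness, $\max_{B_n}\pm(w-\Phi)\le o(t_n)$, while $(w-\Phi)(z_n)=o(t_n)$. So a maximum point $z_n'$ of $\pm(w-\Phi_n)$ over $B_n$ satisfies $|z_n'-z_n|=o(t_n)$. In particular it is interior for large $n$, and $\nabla\Phi_n(z_n')\to(q,p)$. Also $|\nabla\Phi_n|\le C$ and $|D^2\Phi_n|\le C/t_n$ on $B_n$.

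Let $g_i(z)=f_i(z,u(z))/u(z)$ and $Q_n(\zeta)=u(z_n'-\zeta)/u(z_n')$. At $z_n'$ we have $\nabla w=\nabla\Phi_n$ and $\pm\partial_{xx}w\le C/t_n$. Dividing \eqref{model} by $u$ there gives
\begin{equation}\label{touch}
\pm\Big[q+p^2+g_1(z_n')+\int\Gamma(\zeta)\,g_2(z_n'-\zeta)\,Q_n(\zeta)\,d\zeta\Big]\le o(1).
\end{equation}
The choice of $z_n'$ also gives
\begin{equation}\label{ratio}
\pm\log Q_n(\zeta)\ge\pm\big[\Phi_n(z_n')-\Phi_n(z_n'-\zeta)\big]\qquad\text{if }z_n'-\zeta\in B_n .
\end{equation}
For each fixed $\zeta$, the bracket in \eqref{ratio} tends to $q\tau+py$.

\emph{Lower signs.} We claim that $Q_n(\zeta)\le e^{C|\zeta|}$ on $[0,\tau_0]\times\R$ for large $n$. If $z_n'-\zeta\in B_n$, this follows from \eqref{ratio}. Otherwise $|\zeta|\ge\epsilon t_n/2$, and $Q_n\le e^{C't_n}$ by (A2) and $\rho^*(s_0)<\infty$. This proves the claim. Now $\Gamma e^{C|\zeta|}$ is integrable, $0\le g_2\le K$, and $g_i(z)\le\partial_uf_i(z,0)$. The reverse Fatou lemma in \eqref{touch} yields $F(s_0,\rho_*(s_0),p)\ge0$. This proves (i).

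\emph{Upper signs.} We show that
\begin{equation}\label{impl}
u(z_n')\to0\quad\Longrightarrow\quad\underline F(s_0,\rho^*(s_0),p)\le0 .
\end{equation}
Integrating \eqref{heat} over $0<\tau<\tau_0$ gives
$$
\int G(\zeta)\min\{1,u(z_n'-\zeta)\}\,d\zeta\le\tau_0e^{K\tau_0}u(z_n')\to0 .
$$
So, along a subsequence, $u(z_n'-\zeta)\to0$ for a.e.\ $\zeta$. By (A1), $\liminf g_1(z_n')\ge\underline R_1(s_0)$, and $\liminf g_2(z_n'-\zeta)\ge\underline R_2(s_0)$ for a.e.\ $\zeta$. Fatou's lemma in \eqref{touch}, together with \eqref{ratio}, proves \eqref{impl}.

Finally, the choice of $z_n'$ gives
\begin{equation}\label{small}
w(z_n')\ge w(z_n)+\Phi(z_n')-\Phi(z_n).
\end{equation}
If $\rho^*(s_0)>0$, the right side is $t_n\rho^*(s_0)+o(t_n)\to\infty$, and \eqref{impl} gives (ii). If (iii) fails, take $\varphi\equiv0$ and a sequence with $t_n\to\infty$, $x_n/t_n\to s_0$ and $u(z_n)\to0$. It satisfies \eqref{seq} because $\rho_*(s_0)=\rho^*(s_0)=0$. Then \eqref{small} and \eqref{impl} give $\underline R_1(s_0)+\underline R_2(s_0)\le0$, contrary to (A4).
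\end{proof}

\subsection{The comparison principle}\label{sec:comp}

\begin{lemma}\label{lem:reg}
Let $\rho$ be a weak subsolution with $\rho(0)=0$. Then $\rho$ is non-decreasing and Lipschitz on bounded intervals, and
\begin{equation}\label{ae}
F(s,\rho(s),\rho'(s))\le0\quad\text{for a.e.\ $s$ with }\rho(s)>0 .
\end{equation}
Moreover, $\rho$ is a subsolution.
\end{lemma}

\begin{proof}
If $\rho(s_1)>\rho(s_2)$ with $s_1<s_2$, then $\rho$ has a positive maximum over $[0,s_2]$ at an interior point $s$. There $0\ge\underline F(s,\rho(s),0)\ge\underline R_1(s)+\underline R_2(s)>0$, which is absurd. So $\rho$ is non-decreasing.

Let $0\le a<b$ and $\epsilon>0$, and maximize $\rho(s)-(b+K)s-\epsilon/(b-s)$ over $[a,b)$. At an interior maximum point $s$ we would have $\rho(s)>\rho(a)\ge0$, and some $p>b+K$ would lie in $D^+\rho(s)$. This is impossible, since then $\underline F(s,\rho(s),p)\ge p(p-s)-K>0$. So the maximum is at $a$. Letting $\epsilon\to0$ gives $\rho(s)-\rho(a)\le(b+K)(s-a)$ on $[a,b)$, which is the Lipschitz bound. Since $\rho'(s)\in D^+\rho(s)$ wherever the derivative exists, \eqref{ae} follows from (P1).

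Let $\rho(s_0)>0$ and $p\in D^+\rho(s_0)$. The right difference quotients at $s_0$ are at most $p+o(1)$, and the left ones are at least $p-o(1)$. They are averages of $\rho'$. Hence there are two sequences tending to $s_0$, at whose points \eqref{ae} holds, along which $\rho'$ has limits $p_1\le p$ and $p_2\ge p$. By (P1), $F_*(s_0,\rho(s_0),p_j)\le0$ for $j=1,2$. By convexity the same holds for $p$.
\end{proof}

The next lemma is the key step. It is the only place where the one-sided continuity in (A4) is used.

\begin{lemma}\label{lem:local}
Let $\overline\rho$ be a supersolution, and let $g$ be Lipschitz on $[a,b]\subset[0,\infty)$ with $F(s,g,g')\le0$ a.e. If $g\le\overline\rho$ at $a$ and $b$, then $g\le\overline\rho$ on $[a,b]$.
\end{lemma}

\begin{proof}
Let $M>0$ be a Lipschitz constant of $g$. Let $D\subset(a,b)$ be the set, of full measure, where $g'$ exists and $F(s,g,g')\le0$. We first observe that
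\begin{equation}\label{slope}
\text{for every $s_0\in(a,b)$ there is $p_0\in[-M,M]$ with }F(s_0,g(s_0),p_0)\le0 .
\end{equation}
Indeed, let $s_n\in D$ tend to $s_0$ from a side on which $R_1+R_2$ is continuous. Both summands are u.s.c., so $R_i(s_n)\to R_i(s_0)$ for $i=1,2$. Any limit point $p_0$ of $g'(s_n)$ will do.

Fix $\delta>0$. By Lusin's theorem there are a compact set $A\subset D$ with $|(a,b)\setminus A|<\delta/(2M)$ and a continuous function $P_0:(a,b)\to[-M,M]$ equal to $g'$ on $A$. Since $F$ is u.s.c., the inequality
\begin{equation}\label{sel}
F(s,g(s),P(s))<\delta
\end{equation}
holds with $P=P_0$ on an open neighborhood of $A$. By \eqref{slope}, each point of $(a,b)\setminus A$ has a neighborhood disjoint from $A$ on which \eqref{sel} holds with a constant $P\in[-M,M]$. Glue these functions with a locally finite partition of unity. The result is a continuous function $P:(a,b)\to[-M,M]$ that equals $g'$ on $A$. By convexity, it satisfies \eqref{sel} at every point.

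Put $\psi(s)=g(a)+\int_a^sP$. Then $\psi$ is $C^1$ in $(a,b)$ and $|\psi-g|\le\delta$. Let $s_1$ maximize $\psi-\overline\rho$ over $[a,b]$. If $s_1$ is interior, then $F(s_1,\overline\rho(s_1),P(s_1))\ge0$. Together with \eqref{sel} and $\partial_rF\ge1$, this gives $g(s_1)-\overline\rho(s_1)\le\delta$. If $s_1$ is an endpoint, the same bound holds by hypothesis. Hence $g-\overline\rho\le3\delta$ on $[a,b]$, and we let $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:comp}
Let $\rho$ be a weak subsolution with $\rho(0)=0$, and let $\overline\rho$ be a supersolution. Suppose that, for some $\mu\in(0,\infty]$,
$$
\liminf_{s\to\infty}\frac{\rho(s)}s\le\mu\le\liminf_{s\to\infty}\frac{\overline\rho(s)}s .
$$
Then $\rho\le\overline\rho$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
We may assume $\rho\not\equiv0$. By Lemma \ref{lem:reg}, the zero set of $\rho$ is an interval $[0,a]$, on which there is nothing to prove. Fix $\theta\in(0,1)$ and put
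$$
g=\theta\rho-2K(1-\theta).
$$
Since $F(s,-2K,0)\le0$, convexity and \eqref{ae} give $F(s,g,g')\le0$ a.e.\ in $(a,\infty)$. Also $g(a)\le0\le\overline\rho(a)$. It suffices to prove $g\le\overline\rho$ on $[a,\infty)$ and then let $\theta\to1$.

If $\liminf\rho(s)/s<\infty$, then $\liminf g(s)/s<\mu$. So $g(b)\le\overline\rho(b)$ for arbitrarily large $b$, and Lemma \ref{lem:local} applies.

Otherwise $\rho(s)/s\to\infty$ and $\mu=\infty$. For $N>a$, let $D_N$ be the set of $s>N$ where $\rho'$ exists and $F(s,\rho,\rho')\le0$. As $R_2$ is bounded and non-negative, we can choose $S\in D_N$ with $R_2\le2R_2(S)$ on $D_N$. Put $p=\rho'(S)$ and $q=\rho(S)-Sp$. Then
\begin{equation}\label{atS}
q+p^2+R_2(S)E(q,p)\le K .
\end{equation}
In particular $q\le K$, so $p\ge(\rho(S)-K)/S\to\infty$ as $N\to\infty$. By Jensen's inequality,
$$
2E(\theta q,\theta p)\le2E(q,p)^\theta\le\theta E(q,p)+C_\theta,
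$$
where $C_\theta=\sup_{X\ge0}(2X^\theta-\theta X)<\infty$.

Let $\tilde g$ equal $g$ on $[a,S]$ and the tangent line to $g$ at $S$ on $[S,\infty)$. For $s>S$ we have $\tilde g'=\theta p$ and $\tilde g-s\tilde g'\le\theta q$. Thus, for a.e.\ $s>S$,
\begin{align*}
F(s,\tilde g,\tilde g')&\le\theta q+\theta^2p^2+K+2R_2(S)E(\theta q,\theta p)\\
&\le\theta\big[q+p^2+R_2(S)E(q,p)\big]-\theta(1-\theta)p^2+(1+C_\theta)K\\
&\le(2+C_\theta)K-\theta(1-\theta)p^2,
\end{align*}
by \eqref{atS}. The last expression is negative for large $N$. Since $\tilde g$ grows linearly and $\overline\rho$ superlinearly, Lemma \ref{lem:local} applies to $\tilde g$ on $[a,b]$ for all large $b$. Hence $g\le\overline\rho$ on $[a,N]$, and we let $N\to\infty$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Lemma \ref{lem:bounds} and Propositions \ref{prop:rates} and \ref{prop:comp} give $\rho^*\le\rho_*$, so the two rates coincide. By Lemma \ref{lem:reg}, their common value $\hat\rho^\mu$ is a continuous, non-decreasing viscosity solution. By Lemma \ref{lem:bounds}, it satisfies \eqref{bc} and $\underline s\le\hat s^\mu<\infty$. Uniqueness follows from Proposition \ref{prop:comp}. This proves (a).

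Since $\rho_*>0$ on $(\hat s^\mu,\infty)$, we have $u\to0$ as $t\to\infty$, uniformly for $x/t$ in compact subsets of that interval. Lemma \ref{lem:bounds} covers $x/t\ge\overline s$. This gives the first line of \eqref{spread}.

If the second line failed, there would be a sequence with $t_n\to\infty$, $u(t_n,x_n)\to0$, $x_n\ge0$ and $x_n/t_n\to s_0\le\hat s^\mu-\eta$. By (A5), $s_0\ge\underline s>0$. As $\rho^*$ vanishes near $s_0$, this contradicts Proposition \ref{prop:rates}(iii).
\end{proof}

\appendix
\section{A counterexample for Remark \ref{rmk:H2}}\label{app}

We show that (A2) cannot be replaced by \eqref{H2}. The example plays no part in the proof of Theorem \ref{thm}.

Let $\tau_0=h=10^{-3}$, and let $\Gamma$ be the uniform probability density on $[0,h]\times[-h,h]$. Let $a(x)$ be smooth and non-increasing, with $a=-1$ for $x\le2$ and $a=-9.9$ for $x\ge3$. The function $V=e^{5t}/\cosh2x$ satisfies
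$$
\partial_tV-\partial_{xx}V=\Big(1+\frac8{\cosh^22x}\Big)V\le(a+11e^{-7h})V\le aV+11\,\Gamma*V .
$$
Let $U$ solve $\partial_tU=\partial_{xx}U+aU+11\,\Gamma*U$ with $U=V$ for $-h\le t\le0$. Comparison gives $U\ge V$. Consequently, for $\sigma\ge0$,
\begin{equation}\label{growth}
U(t+\sigma,x)\ge e^{5\sigma}U(t,x)
\end{equation}
holds for $-h\le t\le0$. By comparison again, it holds for all $t\ge-h$.

Choose a smooth non-decreasing function $m$ with $m(v)=v$ on $[0,1]$ and $m(v)\le\min\{v,2\}$. Choose $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1=\chi(0)$. Set
$$
f_1=a(x)u,\qquad f_2(t,x,v)=11\big[m(v)+(v-m(v))\,\chi(v-U(t,x))\big].
$$
Then $U$ solves \eqref{model}, and its initial data satisfy (IC$_2$). We check the hypotheses of \cite{LY}.

\emph{(H1), (H3), (H4).} We have $11m(v)\le f_2\le11v$, with equality for $v\le1$, and $\partial_vf_2$ is bounded for bounded $v$. Both $R_i$ are non-increasing, and for $s>0$ we have $R_1=\underline R_1=-9.9$ and $R_2=\underline R_2=11$.

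\emph{(H2).} Let $L\ge2$. By \eqref{growth}, for each $x$ the set of times with $|U(t,x)-L|<1$ has length at most $\frac15\log\frac{L+1}{L-1}\le1/L$. Hence $\Gamma*[f_2(\cdot,\cdot,L)]\le11(2+1/h)$. Since $f_1(t,x,L)\le-L$, \eqref{H2} holds.

\emph{(H5).} Any solution $u$ with non-trivial data is positive for $t\ge1$ and is a supersolution of the order-preserving equation $\partial_tv=\partial_{xx}v-10v+11\,\Gamma*m(v)$. For $0\le c\le\frac12$ and $0<\delta\le1$, let $\underline u=\frac\delta2(1+\cos(x-ct))$ where $|x-ct|<\pi$, and $\underline u=0$ elsewhere. This $C^{1,1}$ function is a subsolution, because where it is positive,
$$
\partial_t\underline u-(\partial_{xx}\underline u+\underline u)+11(\underline u-\Gamma*\underline u)\le\frac\delta4-\frac\delta2+11h\delta<0 .
$$
For small $\delta$, independent of $c$, we have $\underline u\le u$ for $1\le t\le1+h$. So $u(t,ct)\ge\delta$ for all $t\ge1$ and $0\le c\le\frac12$.

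Finally, $\rho(s)=\max\{s-\frac94,0\}$ is a subsolution of \eqref{hj}, since $-\frac94+1-9.9+11e^h<0$. Proposition \ref{prop:comp}, which does not involve (A2), gives $\hat s^2\le\frac94$. But $U(t,\frac52t)\ge V(t,\frac52t)\ge1$ for all $t\ge0$. The first line of \eqref{spread} therefore fails.

\begin{thebibliography}{99}

\bibitem{AW} D.~G. Aronson and H.~F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, \emph{Adv. Math.} 30 (1978), 33--76.

\bibitem{BCD} M. Bardi and I. Capuzzo-Dolcetta, \emph{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations}, Birkh\"auser, 1997.

\bibitem{BP} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, \emph{RAIRO Mod\'el. Math. Anal. Num\'er.} 21 (1987), 557--579.

\bibitem{BDNZ} H. Berestycki, O. Diekmann, C.~J. Nagelkerke and P.~A. Zegeling, Can a species keep pace with a shifting climate?, \emph{Bull. Math. Biol.} 71 (2009), 399--429.

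\bibitem{CS} F. Camilli and A. Siconolfi, Hamilton-Jacobi equations with measurable dependence on the state variable, \emph{Adv. Differential Equations} 8 (2003), 733--768.

\bibitem{ES} L.~C. Evans and P.~E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, \emph{Indiana Univ. Math. J.} 38 (1989), 141--172.

\bibitem{Fr} M. Freidlin, Limit theorems for large deviations and reaction-diffusion equations, \emph{Ann. Probab.} 13 (1985), 639--675.

\bibitem{GGM} T. Giletti, L. Girardin and H. Matano, Spreading properties of the Fisher-KPP equation when the intrinsic growth rate is maximal in a moving patch of bounded size, preprint, 2024.

\bibitem{HS} M. Holzer and A. Scheel, Accelerated fronts in a two-stage invasion process, \emph{SIAM J. Math. Anal.} 46 (2014), 397--427.

\bibitem{Is} H. Ishii, A simple, direct proof of uniqueness for solutions of the Hamilton-Jacobi equations of eikonal type, \emph{Proc. Amer. Math. Soc.} 100 (1987), 247--251.

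\bibitem{LNY} K.-Y. Lam, G. Nadin and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments II: Flux-limited solutions, arXiv:2410.14007.

\bibitem{LWY} K.-Y. Lam, C.-H. Wu and X. Yu, Invasion fronts in shifting habitats and competition systems: a Hamilton-Jacobi approach and nonlocal effects, arXiv:2607.29001.

\bibitem{LY} K.-Y. Lam and X. Yu, Asymptotic spreading of KPP reactive fronts in heterogeneous shifting environments, arXiv:2101.06698; \emph{J. Math. Pures Appl.} 167 (2022), 1--47.

\bibitem{LBSF} B. Li, S. Bewick, J. Shang and W.~F. Fagan, Persistence and spread of a species with a shifting habitat edge, \emph{SIAM J. Appl. Math.} 74 (2014), 1397--1417.

\bibitem{LLLstack} Q. Liu, S. Liu and K.-Y. Lam, Stacked invasion waves in a competition-diffusion model with three species, \emph{J. Differential Equations} 271 (2021), 665--718.

\bibitem{LLLexp} S. Liu, Q. Liu and K.-Y. Lam, Asymptotic spreading of interacting species with multiple fronts II: Exponentially decaying initial data, \emph{J. Differential Equations} 303 (2021), 407--455.

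\bibitem{Mi} E. Michael, Continuous selections. I, \emph{Ann. of Math.} 63 (1956), 361--382.

\bibitem{PL} A.~B. Potapov and M.~A. Lewis, Climate and competition: the effect of moving range boundaries on habitat invasibility, \emph{Bull. Math. Biol.} 66 (2004), 975--1008.

\end{thebibliography}

\end{document}
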